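\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fem}{f^{\triangleleft}}
\newcommand{\fep}{f^{\triangleright}}
\DeclareMathOperator{\den}{Den}
\renewcommand{\Re}{\operatorname{Re}}

\title{Short proofs for quantum modular forms of non-zero weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bettin and Drappeau showed that a quantum modular form of weight $k$, with
$\Re(k)\neq0$, gives rise to a function on the real line, that its values at
fractions of denominator $q$ have a limiting distribution, and that under
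suitable hypotheses this distribution has no atoms. We give short,
self-contained proofs of these results. Continuity and differentiability in
negative weight come from one Neumann series, without continued fractions. The
limit law comes from a monotone coupling, and the absence of atoms from
Lebesgue's density theorem.
\end{abstract}

\maketitle

\section{Introduction}

A quantum modular form, in the sense of Zagier~\cite{Zag10}, is a function on the
rationals whose failure to be modular is measured by a well-behaved function. For
the full modular group and a weight $k\in\C$, one takes a $1$-periodic map
$f:\Q\to\C$ and asks that
\begin{equation}\label{rec}
f(x)=h(x)+|x|^{-k}f(-1/x)\qquad(x\in\Q\cap J),\qquad J:=[-1,1]\smallsetminus\{0\},
\end{equation}
for a reasonably regular \emph{period function} $h:J\to\C$. The simplest example is
$f=\den^k$, where $\den(x)$ is the denominator of $x$. It has $h=0$.

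Bettin and Drappeau~\cite{BD22} described such functions when $\Re(k)\neq0$, in six
theorems. The aim of this note is to prove all six by simpler means. Besides
basic analysis, we use only textbook facts about continued fractions and the
classical bounds $\varphi(q)\gg q/\log\log q$ and $d(q)=q^{o(1)}$ for the Euler and
divisor functions.

Throughout, $f$ and $h$ satisfy~\eqref{rec}, we put $\sigma:=|\Re(k)|>0$, and $\nu$ is
Lebesgue measure on $[0,1]$. Several statements need only the weak periodicity
\begin{equation}\label{per}
f(x+1)=f(x)\qquad(x\in\Q\smallsetminus[-1,0])
\end{equation}
and, for some $\delta\in(0,1)$, the growth condition
\begin{equation}\label{gro}
h(x)\ll\exp(|x|^{\delta-1})\qquad(x\in J).
\end{equation}
We write $x_j$ for the convergents of $x=[b_0;b_1,b_2,\dots]$. Let $X$ be the set of
irrationals such that $b_j\ll_{x,\eta}j^{1+\eta}$ for every $\eta>0$. It has full
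measure (see Section~\ref{s:not}).

\subsection{Weights with negative real part}

The first result is~\cite[Theorem~1.1]{BD22}.

\begin{theorem}\label{t1}
Let $\Re(k)<0$. Assume that $f$ is $1$-periodic, that $h$ is continuous on $J$, and
that the limits $h(0^\pm)$ exist and are finite. Then $f$ extends to a bounded
function $\fem$ on $\R$ which is continuous at every irrational, so that
\begin{equation}\label{limneg}
\fem(x)=\lim_{\Q\ni y\to x}f(y)\qquad(x\notin\Q).
\end{equation}
At a rational $x$ its one-sided limits are
\begin{equation}\label{jump}
\fem(x^\pm)=f(x)+\den(x)^k\big(h(0^\pm)-f(0)\big).
\end{equation}
Thus $\fem$ is continuous on $\R$ exactly when $h(0^+)=h(0^-)=f(0)$. If this holds
and $h\in\CC^m([-1,1])$ with $0\le m<\sigma/2$, then $\fem\in\CC^m(\R)$.
\end{theorem}

In~\cite{BD22}, $f$ is expanded along orbits of the Gauss map. The terms of that
expansion have jumps, so their one-sided limits and derivatives have to be
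computed and then matched, with the help of a three-term relation for $h$. We
reduce modulo $1$ with a smooth partition of unity instead. This creates no
jumps, and it turns~\eqref{rec} into a fixed point equation for a contraction.
The proof, in Section~\ref{s:neg}, can be read on its own.

The idea of solving such equations by a Neumann series, in a suitably weighted
norm, is due to Marmi, Moussa and Yoccoz~\cite{MMY97}; see also~\cite{LM21}. They
work with even H\"older functions and the nearest integer map. The partition of
unity allows us to drop the evenness and to treat any number of derivatives.

The next two statements correspond to~\cite[Theorems~1.2 and~1.3]{BD22}. There
the continuity of $h$ is assumed in a quantitative form, which we do not need.

\begin{theorem}\label{t2}
Let $\Re(k)<0$. Assume~\eqref{per} and~\eqref{gro}, and that $h$ is continuous on $J$.
Then $\fem(x):=\lim_j f(x_j)$ exists for every $x\in X$, and it
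satisfies~\eqref{limneg} if $h$ is bounded. For each $\eps>0$, there is a $1$-periodic
set $X_\eps\subset X$ with $\nu(X_\eps\cap[0,1])\ge1-\eps$ such that $\fem|_{X_\eps}$ is
continuous. In particular $\fem$ is measurable.
\end{theorem}

\begin{theorem}\label{t3}
In the setting of Theorem~\ref{t2}, the values $f(a/q)$, for $1\le a\le q$ and
$(a,q)=1$, have limiting distribution $\fem_*\nu$ as $q\to\infty$. If $h$ is
real-analytic on $(-1,1)\smallsetminus\{0\}$, then $\fem_*\nu$ is diffuse (that is,
has no atoms) if and only if the restriction of $f$ to $\Q_{>0}$ is not of the form
$\alpha+\beta\den^k$ with $\alpha,\beta\in\C$.
\end{theorem}

The last assertion contains a small correction. In~\cite[Theorem~1.3]{BD22} only
constant functions are excluded, but $f=\den^k$ is not constant and its limit
law is the Dirac mass at $0$. What is proved there is that an atom forces $\fem$ to
be constant almost everywhere on $(0,1)$. We follow that argument, and then
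identify the exceptions.

\subsection{Weights with positive real part}

For a reduced fraction $x=a/q$, let $\bar x:=\bar a/q$, where $1\le\bar a\le q$ and
$a\bar a\equiv1\pmod q$, and put
\[ \fep(x):=q^{-k}f(\bar x). \]
The following statements contain~\cite[Theorems~1.4, 1.5 and~1.7]{BD22}.

\begin{theorem}\label{t4}
Let $\Re(k)>0$. Assume that $f$ is $1$-periodic and that $h(x)\ll|x|^{-\sigma}$ on $J$.
Then $\fep$ extends to a function on $\R$ which is continuous at every irrational.
It is continuous everywhere if $h(x)=o(|x|^{-\sigma})$ as $x\to0$. For $x\in X$ and
$\alpha<\sigma/2$, we have $\fep(y)-\fep(x)\ll_{x,\alpha}|y-x|^\alpha$ as $y\to x$. In
particular, if $\sigma>2$, then $\fep$ has derivative zero almost everywhere.
\end{theorem}

\begin{theorem}\label{t5}
Let $\Re(k)>0$, and assume~\eqref{per} and~\eqref{gro}. Then
$\fep(x):=\lim_j\fep(x_j)$ exists for every $x\in X$, and it agrees with the
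extension in Theorem~\ref{t4} when that theorem applies. The last two assertions
of Theorem~\ref{t2} hold for $\fep$ as well.
\end{theorem}

\begin{theorem}\label{t6}
In the setting of Theorem~\ref{t5}, the values $q^{-k}f(a/q)$, for $1\le a\le q$ and
$(a,q)=1$, have limiting distribution $\fep_*\nu$ as $q\to\infty$. This measure is
diffuse in each of the following cases.
\begin{itemize}
\item[(i)] $h$ is continuous on $J$, is not identically zero, and
$h(x)=o(|x|^{-\sigma})$ as $x\to0$.
\item[(ii)] $h(x)\sim cx^{-\lambda}$ as $x\to0^+$, where $c\ne0$, $\Re(\lambda)>0$ and
$\lambda\ne k$.
\end{itemize}
\end{theorem}

In~\cite[Theorem~1.7]{BD22}, $h$ is continuous on $[-1,1]$ in case~(i), and $\lambda$ is
real in case~(ii). The proof of diffuseness there is the longest in the paper. It
shows that almost every continued fraction contains certain patterns of partial
quotients, chosen differently for bounded and unbounded $h$. Here both cases
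follow from one observation (Lemma~\ref{l:atom}): an atom at $0$ forces $f$ to be
bounded on a large family of rationals, and this is incompatible
with~\eqref{rec}.

We do not revisit the variants in~\cite[Section~3]{BD22} involving linear forms or
multipliers, nor the arithmetic applications given in that paper.

\section{Extension to the real line}

\subsection{Notations}\label{s:not}

We expand a rational as $x=[b_0;b_1,\dots,b_r]$ with $r$ \emph{odd}, and put $r=\infty$
for irrational $x$. We write $x_j=p_j/q_j$, with $q_{-1}=0$ and $q_0=1$. Recall
from~\cite{Khi63} that $q_j=b_jq_{j-1}+q_{j-2}$, that
$p_jq_{j-1}-p_{j-1}q_j=(-1)^{j-1}$, and that
\begin{equation}\label{cf}
q_{n+j}\ge2^{(j-1)/2}q_n,\qquad
\frac1{2q_jq_{j+1}}\le|x-x_j|\le\frac1{q_jq_{j+1}}\quad(0\le j<r).
\end{equation}
An irrational $x$ lies between $x_n$ and $x_{n+1}$, and every number strictly between
these two has an expansion starting with $b_0,\dots,b_n$. Hence, for irrational $x$,
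\begin{equation}\label{stab}
|y-x|<\tfrac12q_{n+2}^{-2}\quad\Longrightarrow\quad b_j(y)=b_j(x)\ \text{ for all }j\le n.
\end{equation}

A \emph{word} is a finite sequence $w=(b_1,\dots,b_n)$ of positive integers, and $wv$
denotes concatenation. For $y\in[0,1]$ we put
\[ U_w(y):=[0;b_1,\dots,b_n+y],\qquad Q_w(y):=q_n+q_{n-1}y, \]
with $U_\emptyset(y)=y$, so that $U_{wv}=U_w\circ U_v$. Since $|U_w'|=Q_w^{-2}$ varies by a
factor at most $4$, every measurable $A\subset[0,1]$ satisfies
\begin{equation}\label{dist}
\tfrac14\nu(A)\le\frac{\nu(U_w(A))}{\nu(U_w([0,1]))}\le4\nu(A).
\end{equation}
For $C\ge1$, let
\[ K_C:=\{x\in\R:\ b_j\le Cj^{1+\delta}\text{ for all }1\le j\le r\}. \]
Summing~\eqref{dist} over the words of length $j-1$ gives $\nu\{b_j>B\}\le4/B$. Thus
$\nu([0,1]\smallsetminus K_C)\ll_\delta1/C$. This holds for every $\delta>0$, so $X$ has
full measure.

\subsection{Iterating the period relation}

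In this subsection and the next we assume~\eqref{per} and~\eqref{gro} and, if
$\Re(k)<0$, that $h$ is continuous on $J$. We derive the two expansions
of~\cite[Section~2.2]{BD22} and, as is done there, sum them over numbers with
slowly growing partial quotients.

Let $w=(b_1,\dots,b_n)$ with $n\ge1$, and let $y\in[0,1]$. The numbers
$\theta_j:=[0;b_j,\dots,b_n+y]$ satisfy
$\theta_1\cdots\theta_{j-1}=(q_{j-1}+q_{j-2}\theta_j)^{-1}$ and
$\theta_1\cdots\theta_n=Q_w(y)^{-1}$. Define
\[ H_w(y):=\sum_{j=1}^n(q_{j-1}+q_{j-2}\theta_j)^k\,h\big((-1)^{j-1}\theta_j\big). \]
For rational $y$, applying~\eqref{rec} and~\eqref{per} at $\theta_1,-\theta_2,\theta_3,\dots$
in turn gives
\begin{equation}\label{fwd}
f(U_w(y))=H_w(y)+Q_w(y)^kf\big((-1)^n(1+y)\big).
\end{equation}

Next, put $z(w):=(-1)^{n-1}q_{n-1}/q_n=(-1)^{n-1}[0;b_n,\dots,b_1]$. For an integer
$b\ge1$, the numbers $-1/z(wb)$ and $z(w)$ have the same sign and differ by an
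integer. Therefore
\begin{equation}\label{step}
f(z(w))=|z|^k\big(f(z)-h(z)\big),\qquad\text{where } z=z(wb),\quad
\tfrac1{b+1}\le|z|\le\tfrac1b.
\end{equation}
Write $z_j:=z(b_1,\dots,b_j)$. Since $f(-1/z_1)=f(-1)$, induction on $n$ gives
\begin{equation}\label{bwd}
q_n^{-k}f(z_n)=f(-1)+\sum_{j=1}^nq_j^{-k}h(z_j).
\end{equation}

We now treat the two signs together. If $\Re(k)<0$, we restrict to $x>0$ and set
\[ t_0(x):=\den(x)^kf(-1),\qquad
t_j(x):=(q_{j-1}+q_{j-2}\theta_j)^k\,h\big((-1)^{j-1}\theta_j\big), \]
where now $\theta_j=[0;b_j,b_{j+1},\dots]$, and $t_0(x):=0$ for irrational $x$. If
$\Re(k)>0$, we set
\[ t_0(x):=f(-1),\qquad t_j(x):=q_j^{-k}h(z_j). \]
In both cases $t_j(x):=0$ for $j>r$. Each $t_j$ is continuous at every irrational,
by~\eqref{stab}. Let
\[ f^*(x):=\sum_{j\ge0}t_j(x) \]
wherever the series converges. For rational $x$, we have $f^*(x)=f(x)$ if $\Re(k)<0$,
by~\eqref{fwd} with $y=0$. We have $f^*(x)=\fep(x)$ if $\Re(k)>0$, by~\eqref{bwd},
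because $z_r=\bar x$ when $r$ is odd.

\subsection{Extension almost everywhere}

\begin{lemma}\label{l:cont}
If $n\ge0$ and $b_{n+j}\le Cj^{1+\delta}$ for all $j\ge1$, then
\begin{equation}\label{tail}
t_{n+j}(x)\ll_C2^{-j\sigma/3}q_n^{-\sigma}\qquad(j\ge1).
\end{equation}
In particular $f^*$ is defined on $K_C$, and $f^*|_{K_C}$ is continuous at every
irrational point of $K_C$.
\end{lemma}

\begin{proof}
Both $\theta_i$ and $|z_i|$ are at least $1/(2b_i)$, so
$t_i\ll q_{i-1}^{-\sigma}\exp(2b_i^{1-\delta})$ by~\eqref{gro}. By~\eqref{cf}, this gives
$t_{n+j}\ll q_n^{-\sigma}2^{-j\sigma/2}\exp(2Cj^{1-\delta^2})$, and~\eqref{tail} follows.
Taking $n=0$, we see that the series converges uniformly on $K_C$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t2} and~\ref{t5}]
Each $x\in X$ lies in some $K_C$. Its convergents, rewritten with odd length, lie in
$K_{2C}$. Hence $f^*(x_j)\to f^*(x)$ by Lemma~\ref{l:cont}. If $\Re(k)<0$ and $x<0$, we
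apply this to $y\mapsto f(-y)$, whose period function is $y\mapsto h(-y)$. This is
legitimate because, up to initial terms and a shift of index, $-x$ has the same
partial quotients as $x$ and the opposite convergents. For $X_\eps$ we take
$X\cap K_C\cap(-K_C)$ with $C$ large.

Suppose finally that $\Re(k)<0$ and $h$ is bounded, or that $\Re(k)>0$ and
$h(x)\ll|x|^{-\sigma}$. Then $t_j\ll q_{j-1}^{-\sigma}$ with no condition on the partial
quotients, so that
\begin{equation}\label{tail2}
\sum_{j>n}|t_j(x)|\ll q_n^{-\sigma}\ll2^{-n\sigma/2}\qquad(0\le n\le r).
\end{equation}
The series then converges uniformly in all $x$, and $f^*$ is continuous at every
irrational. This proves the remaining assertions.
\end{proof}

\subsection{The case $\Re(k)<0$: proof of Theorem~\ref{t1}}\label{s:neg}

Set $h(0):=f(0)$. Fix a smooth function $\chi\ge0$, supported in $[-\frac23,\frac23]$,
such that $\sum_{n\in\Z}\chi(x+n)=1$ for all $x$. For $g$ a $1$-periodic function and $u$
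a function on $[-1,1]$, define
\[ Rg(x):=|x|^{-k}g(-1/x),\quad Rg(0):=0,\qquad
Pu(x):=\sum_{y\in x+\Z}\chi(y)u(y),\qquad L:=PR. \]
We have $f=h+Rf$ on $\Q\cap[-1,1]$, and $Pf=f$ by periodicity. Hence $f=Ph+Lf$ on $\Q$.

\subsubsection{The extension}
Since $\|Lg\|_\infty\le(2/3)^\sigma\|g\|_\infty$, the series
\begin{equation}\label{neu}
F:=\sum_{n\ge0}L^nPh
\end{equation}
converges uniformly on $\R$ to a bounded $1$-periodic solution of $F=Ph+LF$. Each term
is continuous at every irrational, and so is $F$. On $\Q$ we have $F-f=L(F-f)$. The
value of $Lg$ at a rational involves only values of $g$ at rationals of smaller
denominator, and it is $0$ at integers. By induction on the denominator, $F=f$ on
$\Q$. Thus $F$ is the required extension $\fem$.

\subsubsection{The one-sided limits}
By continuity at the irrationals, $F=h+RF$ on all of $[-1,1]$. As $F$ is bounded,
this gives $F(0^\pm)=h(0^\pm)$, which is~\eqref{jump} for integers. Let
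$x=a/q\in(0,1)$ be reduced. The map $y\mapsto-1/y$ is increasing near $x$, and $-1/x$
has denominator $a<q$. By induction on the denominator, $F(x^\pm)$ exists and
\[ F(x^\pm)-F(x)=(a/q)^{-k}a^k\big(h(0^\pm)-f(0)\big)=q^k\big(h(0^\pm)-f(0)\big). \]

\subsubsection{The derivatives}
Suppose that $h$, with $h(0)=f(0)$, is in $\CC^m([-1,1])$, and that $2m<\sigma$. For
$g\in\CC^m(\R/\Z)$, $x\ne0$ and $j\le m$, induction on $j$ gives
\[ (Rg)^{(j)}(x)=|x|^{-k}\sum_{i=0}^jc_{ij}\,x^{-i-j}g^{(i)}(-1/x),\qquad c_{jj}=1, \]
where the $c_{ij}$ depend only on $k$. All these expressions tend to $0$ as $x\to0$, so
$Rg$ and $Lg$ are of class $\CC^m$. By Leibniz's rule, there is a constant $A$,
independent of $g$, such that
\[ \|(Lg)^{(j)}\|_\infty\le\rho\,\|g^{(j)}\|_\infty+A\sum_{i<j}\|g^{(i)}\|_\infty
\quad(0\le j\le m),\qquad \rho:=(2/3)^{\sigma-2m}<1. \]
Equip $\CC^m(\R/\Z)$ with the norm $\sum_{j\le m}\eta^j\|g^{(j)}\|_\infty$, where $0<\eta<1$.
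Then $L$ has norm at most $\rho+Am\eta$, which is less than $1$ for small $\eta$. Since
$Ph\in\CC^m(\R/\Z)$, the series~\eqref{neu} converges in $\CC^m$. \qed

\subsection{The case $\Re(k)>0$: proof of Theorem~\ref{t4}}

We saw after~\eqref{tail2} that $\fep:=f^*$ is defined on $\R$ and is continuous at
every irrational.

\subsubsection{Continuity at rationals}
Let $x=a/q$ be reduced and let $0<|y-x|<1/(2q^2)$. By Legendre's criterion, $x$ is a
convergent $p_n/q_n$ of $y$, and $q_{n+1}\ge1/(2q|y-x|)$ by~\eqref{cf}. Since
$\bar a\equiv(-1)^{n-1}q_{n-1}\pmod q$ and $f$ is $1$-periodic, \eqref{bwd} shows that
$\fep(x)=\sum_{j\le n}t_j(y)$. (For $n=0$ this reads $f(1)=f(-1)$.) By~\eqref{tail2},
\[ \fep(y)-\fep(x)=q_{n+1}^{-k}\,h(\pm q/q_{n+1})+O(q_{n+1}^{-\sigma}). \]
This tends to $0$ as $y\to x$ if $h(t)=o(|t|^{-\sigma})$ as $t\to0$.

\subsubsection{The H\"older bound}
Let $x\in X$, let $y\ne x$ be close to $x$, and let $n$ be the largest integer for which
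the hypothesis of~\eqref{stab} holds. Then $t_j(y)=t_j(x)$ for $j\le n$, so
$\fep(y)-\fep(x)\ll q_n^{-\sigma}$ by~\eqref{tail2}. As $y\to x$ we have $n\to\infty$, and
$q_{n+3}\ll_xn^4q_n=q_n^{1+o(1)}$ because $x\in X$. By the maximality of $n$, we get
$|y-x|\ge\frac12q_{n+3}^{-2}=q_n^{-2-o(1)}$, and the bound follows. \qed

\section{Limiting distributions}

\subsection{Proof of Theorems~\ref{t3} and~\ref{t6}: convergence}

At this point~\cite{BD22} appeals to a theorem of Rukavishnikova~\cite{Ruk06}. The
following crude count is enough. Counts of this kind go back to Korobov and
Zaremba; see~\cite{ABH22} for the history and for sharp bounds.

\begin{lemma}\label{l:count}
For $B\ge1$, at most $2q(1+\log q)/B$ reduced fractions $a/q\in(0,1]$ have a partial
quotient greater than $B$.
\end{lemma}

\begin{proof}
If $b_{j+1}>B$, put $v=q_j\le q$. By~\eqref{cf}, we have $av\equiv s\pmod q$ for some $s$
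with $0<|s|\le q/(Bv)$. Given $v$, the integer $s$ must be a multiple of $(v,q)$, and
each such $s$ gives $(v,q)$ values of $a$. So $v$ accounts for at most $2q/(Bv)$
fractions, and we sum over $v\le q$.
\end{proof}

We use the usual monotone coupling. For $x\in(0,1]$, let $\xi_q(x)$ be the
$\lceil\varphi(q)x\rceil$-th smallest reduced fraction of denominator $q$ in $(0,1]$.
Under $\nu$, it is uniformly distributed on these fractions. Since $a\mapsto\bar a$
permutes the reduced residues, it suffices, for either sign of $\Re(k)$, to prove
that $f^*\circ\xi_q\to f^*$ in measure.

By M\"obius inversion, the number of these fractions in $(0,y]$ differs from
$\varphi(q)y$ by at most $d(q)$. Taking $y=\xi_q(x)$, we get, for large $q$,
\[ |\xi_q(x)-x|\le(d(q)+1)/\varphi(q)\le q^{-1/2}. \]
Fix $\gamma$ with $\frac1{1+\delta}<\gamma<1$, and put $n:=\lfloor(\log q)^\gamma\rfloor$. Let
$Z_q$ be the set of $x$ for which $\xi_q(x)$ has a partial quotient greater than
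$n^{1+\delta}$. By Lemma~\ref{l:count}, we have
$\nu(Z_q)\ll n^{-1-\delta}\log q\log\log q\to0$.

Now fix $x\in X\cap(0,1)$, and choose $C$ with $x\in K_C$. We have
$\log q_{n+2}(x)\ll_Cn\log n=o(\log q)$. So for large $q$, \eqref{stab} shows that
$\xi_q(x)$ and $x$ share their first $n$ partial quotients. If $x\notin Z_q$, the later
partial quotients of $\xi_q(x)$ are at most $n^{1+\delta}$, and therefore
$\xi_q(x)\in K_C$. By Lemma~\ref{l:cont},
\[ \mathbf 1_{x\notin Z_q}\cdot\big(f^*(\xi_q(x))-f^*(x)\big)\longrightarrow0. \]
This holds for almost all $x$, and $\nu(Z_q)\to0$, so the convergence in measure
follows. \qed

\subsection{Proof of Theorem~\ref{t3}: diffuseness for $\Re(k)<0$}

The next lemma serves for both signs of $\Re(k)$.

\begin{lemma}\label{l:dens}
If $E\subset(0,1)$ has positive measure, there are words $w_n$ of length $2n$, for
$n\ge1$, such that $\nu(U_{w_n}^{-1}(E))\to1$.
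\end{lemma}

\begin{proof}
Let $w_n$ consist of the first $2n$ partial quotients of an irrational density point
of $E$. The intervals $U_{w_n}([0,1])$ shrink to this point, so the proportion of them
lying outside $E$ tends to $0$. We conclude by~\eqref{dist}.
\end{proof}

If $f=\alpha+\beta\den^k$ on $\Q_{>0}$, then $\fem_*\nu$ is the Dirac mass at $\alpha$.
Conversely, suppose that $E:=\{x\in X\cap(0,1):\fem(x)=\alpha\}$ has positive measure.
For a non-empty word $w$ of even length, let $D_w:=H_w+\alpha Q_w^k-\alpha$. This function
is continuous on $[0,1]$ and real-analytic on $(0,1)$. Passing to the limit along
convergents in~\eqref{fwd}, we get
\begin{equation}\label{Dw}
\fem(U_w(y))-\alpha=D_w(y)+Q_w(y)^k\big(\fem(y)-\alpha\big)\qquad(y\in X\cap(0,1)).
\end{equation}
Thus $D_w$ vanishes on $E\cap U_w^{-1}(E)$. If this set has positive measure, then
$D_w=0$ identically, and~\eqref{Dw} gives $U_w^{-1}(E)=E$. By Lemma~\ref{l:dens}, this
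applies to $w=w_n$ for all large $n$, and so $\nu(E)=1$. It then applies to every $w$ of
even length. With $D_w(0)=0$, the relation~\eqref{fwd} at $y=0$ reads
\[ f(x)=\alpha+\den(x)^k\big(f(1)-\alpha\big),\qquad x=U_w(0). \]
Every rational in $(0,1)$ has an expansion of even length, and the formula is
trivial at $x=1$. By~\eqref{per}, it holds on $\Q_{>0}$. \qed

\subsection{Proof of Theorem~\ref{t6}: diffuseness for $\Re(k)>0$}

Suppose that $\fep_*\nu$ has an atom at $\alpha$. Replacing $f$ by $f-\alpha\den^k$ leaves
$h$ unchanged and subtracts $\alpha$ from $\fep$, so we may assume that $\alpha=0$.

\begin{lemma}\label{l:atom}
If $\fep_*\nu$ has an atom at $0$, there are $M>0$ and words $w_n$ of length $2n$ with the
following property. For every word $v$, possibly empty, we have $|f(z(w_nv))|\le M$
for all $n\ge n_0(v)$.
\end{lemma}

\begin{proof}
Let $E:=\{x\in X\cap(0,1):\fep(x)=0\}$, and take $w_n$ from Lemma~\ref{l:dens}. Fix $C$
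such that $A:=X\cap K_C\cap(0,1)$ has positive measure. By~\eqref{bwd}
and~\eqref{tail}, there is $M$ such that
\[ \big|q_m^k\fep(U_w(y))-f(z(w))\big|\le M \]
for all $y\in A$ and all words $w=(b_1,\dots,b_m)$ with $m\ge1$. The set $U_v(A)$ has
positive measure, so it meets $U_{w_n}^{-1}(E)$ for all large $n$. This provides $y\in A$
with $\fep(U_{w_nv}(y))=0$, and we take $w=w_nv$.
\end{proof}

\subsubsection{Case~{\rm(i)}}
For any word $v$ and any $b\ge1$, the relation~\eqref{step} and Lemma~\ref{l:atom},
applied to $vb$, give
\[ \limsup_{n\to\infty}|f(z(w_nv))|\le\sup_{0<|z|\le1/b}|z|^\sigma\big(M+|h(z)|\big). \]
Letting $b\to\infty$, we find that $f(z(w_nv))\to0$ for every $v$. Using~\eqref{step}
again, we deduce that $h(z(w_nv))\to0$ for every non-empty $v$.

On the other hand, there are a sign $s=\pm1$ and an open interval $I\subset(0,1)$ such
that $|h|$ is bounded away from $0$ on $sI$. Let $u$ consist of the first $m$ partial
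quotients of an irrational point of $I$, with $(-1)^{m-1}=s$ and with $m$ so large
that $U_u([0,1])\subset I$. If $v$ is $u$ read backwards, then
$z(w_nv)=s\,U_u(|z(w_n)|)\in sI$ for all $n$. This is a contradiction.

\subsubsection{Case~{\rm(ii)}}
The sequence $f(z(w_n))$ is bounded, so it has a limit point $\ell$. For each $b\ge1$,
choose $n$ such that $|f(z(w_n))-\ell|\le b^{-\sigma}$ and $|f(z(w_nb))|\le M$. The word
$w_nb$ has odd length, so $z:=z(w_nb)$ lies in $[\frac1{b+1},\frac1b]$.
By~\eqref{step}, and since $\Re(\lambda)>0$,
\[ \ell=-z^kh(z)+O(b^{-\sigma})=-(c+o(1))\,b^{\lambda-k}\qquad(b\to\infty). \]
Hence $\ell\ne0$, and $b^{\lambda-k}$ has a finite non-zero limit. Comparing $b$ with
$\lfloor tb\rfloor$, we get $t^{\lambda-k}=1$ for all $t>0$. Thus $\lambda=k$, which was
excluded. \qed

\end{document}
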